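# Double System Size Coherence Resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $N$ globally coupled FitzHugh–Nagumo systems with independent noises display system size coherence resonance, and that the resonance can occur twice. The proof is for fixed coupling, small noise intensity $D$ and strong time scale separation, near the collective threshold. The jitter of the collective pulses has its lowest minimum at $N\propto D^{-4}$ and, under an explicit condition, a second minimum at $N\propto D^{-4}\ln(1/D)$. We obtain both sizes and both depths with their constants. The second resonance comes from a memory stored in the spread of the ensemble, and is lost in the usual reduction to one system with noise $D/\sqrt N$.

Noise can make an excitable system fire almost periodically. This effect, *coherence resonance* [1], has been studied in the FitzHugh–Nagumo model through first passage times in the relaxation limit [2], and rigorous results on interspike statistics are available for a single system [3]. In an ensemble, the number of elements sets the strength of the collective noise and can itself be tuned to a resonance [4].

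Toral, Mirasso and Gunton [5] found numerically that coupled FitzHugh–Nagumo systems pulse most regularly at an intermediate size. They explained this by an approximate two-variable equation with noise $D/\sqrt N$. Kromer *et al.* [6] later predicted optimal sizes for strongly coupled rotators, also by reduction to one effective element. For $N=\infty$, Zaks *et al.* [7] showed within a Gaussian closure that the ensemble variance is a second slow variable, and Luçon and Poquet [8] proved that noise and coupling can create oscillations. Multiple size resonances have been reported numerically with periodic forcing, or with two different size parameters [9].

In this paper we derive the jitter curve of the model of [5] from the full equations, without a closure hypothesis. We locate the optimal size, and show that the unforced ensemble can have a second resonant size. At the second resonance the ensemble fires when a decaying barrier becomes low enough. This matching of time scales is the idea behind self-induced stochastic resonance [10]. Escape over a slowly lowered barrier [11] and negative interval correlations in neurons with an adaptation current [12] are also known. Here the elements have no such current, and the ensemble generates the adaptation itself.

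The model is
$$\epsilon\dot x_i=x_i-\tfrac13x_i^3-y_i+K(X-x_i),\qquad dy_i=(x_i+a)\,dt+D\,dW_i,\tag{1}$$
with independent Wiener processes $W_1,\dots,W_N$. Writing $\langle\cdot\rangle$ for the average over $i$, the collective variables are
$$X=\langle x_i\rangle,\qquad Y=\langle y_i\rangle,\qquad v=\langle\eta_i^2\rangle,\quad\text{where }\eta_i=y_i-Y.$$
We fix $K>1$ and $\mu>0$, and set
$$a=1+D^2\,\frac{4-K+\mu}{4K^2}.\tag{2}$$
For $K\le4$ this gives $a>1$. The value $\mu=0$ agrees, to order $D^2$, with the collective threshold found in [7].

For $a=1$, $D=0$ and $\epsilon\to0$, a synchronous pulse $X=u(t)$ obeys $\dot u=1/(1-u)$, so that
$$u=1+\sqrt{1-2t}\quad(0\le t<\tfrac12),\qquad u=1-\sqrt{10-2t}\quad(\tfrac12\le t\le3).\tag{3}$$
Let $k=k(u)=K-1+u^2$. We shall show that $v\approx D^2(K+\zeta)/2$ and that the effective distance to threshold is $\delta(\zeta)$, where
$$\dot\zeta=\frac2k\,(u^2-1-\zeta),\qquad \delta(\zeta)=D^2\,\frac{\mu+\zeta}{4K^2}.\tag{4}$$
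One pulse (3) maps $\zeta$ to $q\zeta+p$, with
$$q=\Big(\frac K{K+3}\Big)^2,\qquad p=\int_0^3\frac{2(u^2-1)}k\,\exp\Big(-\int_t^3\frac{2\,dt'}k\Big)dt>0 .$$
The fixed point of this map is $z_1=p/(1-q)$. Thus each pulse widens the ensemble and leaves it temporarily less excitable.

We measure the jitter on a long finite record. The ensemble starts at $x_i=2$, $y_i=-2/3$. A pulse is counted when $X$ reaches $3/2$ after a new visit to $-3/2$. Put
$$\ell=D^{-1/10},\qquad L=\ln(1/D).$$
We discard the first $\lceil\ell\rceil$ intervals $T_j$ between pulses and record the next $n$. The jitter $R$ is their standard deviation divided by their mean. All limits are in probability, along any sequence with
$$D\to0,\qquad 1\le N\le\ell D^{-4},\qquad n\to\infty,\qquad n\le e^{\ell},\qquad 0<\epsilon\le(D^4/n)^8.\tag{5}$$

Two functions describe the result. With $U(\omega)=\frac23\omega^{3/2}-\beta\omega$, let
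$$m(\omega)=2\int_\omega^\infty e^{2U(\omega)-2U(y)}dy,\qquad V(\beta)=2\int_0^\infty\! d\omega\int_\omega^\infty m(y)^2e^{2U(\omega)-2U(y)}dy.\tag{6}$$
For $0<z\le z_1$, let
$$\theta=\frac{qz}{qz+p},\qquad T(z)=3+\frac K2\ln\Big(q+\frac pz\Big),\qquad J(z)=\frac{\pi K(\mu+z)\sqrt{1+\theta^2}}{12\sqrt6\;z\,T(z)}.\tag{7}$$
Our main result consists of three statements.

**(i)** *If $ND^4$ stays bounded, then*
$$R=(1+o(1))\,\frac{\delta(z_1)}3\,\frac{\sqrt{V(\beta)}}{\beta},\qquad \beta=\frac{\mu+z_1}{4K^2}\,(ND^4)^{1/3}.$$

**(ii)** *If $ND^4\to\infty$, then $R/D^2\to\infty$.*

**(iii)** *Let $ND^4/L\to\lambda\in(0,\infty]$, and define $z$ by $(\mu+z)^3=192K^6/\lambda$.*

- *If $z>z_1$, then $LR\to0$.*
- *If $0<z<z_1$, then $LR\to J(z)$. The mean interval tends to $T(z)$, and the correlation coefficient of consecutive intervals tends to $-\theta/(1+\theta^2)$.*
- *If $z<0$, then $R\to1$.*

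Let us first extract the two resonances. Expanding $m^2$ in (6) writes $V$ as a positive mixture of exponentials $e^{\beta x}$ with $x>0$. Hence $\ln V$ is convex, and $\frac12\ln V-\ln\beta$ is strictly convex and diverges at $0$ and at $\infty$. It has a unique minimum point $\beta_*$, a pure number. By (i) and (ii), the optimal size in the range (5) and its jitter are
$$N_1\sim\Big(\frac{4K^2\beta_*}{\mu+z_1}\Big)^3D^{-4},\qquad R\sim\frac{(\mu+z_1)\sqrt{V(\beta_*)}}{12K^2\beta_*}\,D^2.\tag{8}$$
In comparison, $R$ is of order $D^{2/3}$ for $N=1$.

Next, suppose that
$$\frac\mu{\mu+z_1}<(1-q)\,\min\Big\{1,\ \frac K6+\frac{q^2}{1+q^2}\Big\}.\tag{9}$$
This holds for every $K>1$ if $\mu$ is small. For the coupling $K=2$ of [5], $\mu<0.43\,z_1$ suffices. Differentiating (7) gives
$$(\mu+z)\,\frac{zJ'}J=-\mu+\frac{p(\mu+z)}{qz+p}\Big[\frac{\theta^2}{1+\theta^2}+\frac K{2T(z)}\Big].$$
Condition (9) implies $q\mu<p$, so the right side increases strictly with $z$. It tends to $-\mu$ as $z\to0$, and by (9) it is positive at $z_1$, where $\theta=q$ and $T=3$. Therefore $J$ has a unique minimum point $z_2\in(0,z_1)$.

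Since $z$ decreases as $N$ grows, the jitter rises from (8) to about $J(z_1)/L$, then **falls again** to a second minimum,
$$N_2\sim\frac{192K^6}{(\mu+z_2)^3}\,\frac{L}{D^4},\qquad R\sim\frac{J(z_2)}L,\tag{10}$$
and finally rises to $1$. The ratio $J(z_1)/J(z_2)$ diverges as $\mu\to0$, because $J(\mu)\to0$ while $J(z_1)$ has a positive limit.

We now turn to the proof. We use the abbreviations
$$\sigma=D/\sqrt N,\qquad s=\sigma^{2/3},\qquad\kappa=D^{1/4},\qquad\rho=D^8/n^2,\qquad H=\exp(\ell^{3/2}),$$
so that $D^2\ell^{-1/3}\le s\le D^{2/3}$ and $\epsilon\le\rho^4$. Positive constants $c,c',C$ do not depend on $D,N,n,\epsilon$. Call an event *negligible* if its probability is $O(e^{-c\ell^2})$. Let $\Delta\in[\rho^2,1]$. By the exponential martingale inequality, a continuous martingale with variance rate at most $\nu^2$ oscillates by at most $\nu\ell\sqrt\Delta$ on every interval of length $\Delta$ in $[0,H]$, outside a negligible event.

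We stop the process at time $H$, at the first failed jump (defined below), or at the first violation of one of the pathwise bounds below. Violations will be negligible. By Doob's inequality their conditional probability also stays negligible at all times, outside a negligible event. Every variable whose conditional expectation we take is bounded by a power of $H$, so violations can be ignored in these expectations. We shall see that, with probability tending to one, the record is complete before the process is stopped.

The first task is to bound the spread. As long as all $|y_i|\le1$, the maximum principle gives $|x_i|\le3$. The differences $P=x_i-x_j$ and $Q=y_i-y_j$ satisfy $\epsilon\dot P=-\alpha(t)P-Q$, with $K-1\le\alpha\le K+8$. By Itô's formula, $E=Q^2+\epsilon P^2+2\epsilon PQ/(K+8)$ has drift at most
$$-\Big(\alpha-\frac{2\epsilon}{K+8}\Big)P^2-\frac{Q^2}{K+8}+2D^2\le2D^2-cE,$$
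and variance rate at most $CD^2E$. For small $c'$, the drift of $\exp(c'E/D^2)$ is then bounded above by a constant. The maximal inequality and a union bound over pairs give, outside a negligible event,
$$\max_i|\eta_i|\le D\ell .\tag{11}$$

We next eliminate the fast variables. Let $h(x)=x^3/3+(K-1)x$, so that $h'=k>0$ and $\epsilon\dot x_i=KX-h(x_i)-y_i$. Define
$$\varphi_i(u)=h^{-1}(h(u)-\eta_i),\qquad F(u)=K\langle\varphi_i(u)\rangle-h(u).$$
The fast equilibria are exactly the points $x_i=\varphi_i(u)$ with $F(u)=Y$. Taylor's formula gives, for $|u|\le4$,
$$\varphi_i=u-\frac{\eta_i}k-\frac{u\eta_i^2}{k^3}+O(D^3\ell^3),\qquad F=u-\frac{u^3}3-\frac{Kuv}{k^3}+O(D^3\ell^3),\tag{12}$$
with the same error bounds for derivatives in $u$. So $F$ has one local minimum $u_-$ and one local maximum $u_+$. Up to errors $O(D^3\ell^3)$,
$$u_\pm=\pm\Big[1+\frac{(6-K)v}{2K^3}\Big],\quad Y_\pm:=F(u_\pm)=\pm\Big[\frac23-\frac v{K^2}\Big],\quad\langle\varphi_i(u_-)\rangle=-1+\frac{(K-4)v}{2K^3}.\tag{13}$$

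The motion alternates between right and left *phases*, starting with a right one. In a left phase we put $w=Y-Y_--4\rho$ and let $u<u_-$ solve $F(u)=Y$. In a right phase we put $w=Y_+-Y-4\rho$ and take $u>u_+$. A phase ends when $w=0$. The ensuing *jump* succeeds if the same $w$ reaches $-8\rho$ within time $\rho$, and the next phase starts a time $\rho^2$ after that. We claim that in every phase
$$x_i=\varphi_i(u)+O(\sqrt\rho).\tag{14}$$

To see this, take a time window of length $\rho^2$. In it each $y_i$ moves by at most $\rho$. Freeze $Y$, $\eta_i$ and $F$ at their initial values and write $x_i=\varphi_i(u_i)$. Then
$$\epsilon\,k(u_i)\,\dot u_i=k(x_i)\,[KX-h(u_i)-Y+e_i],\qquad|e_i|\le\rho .$$
Since the $\varphi_i$ are increasing, the bracket is at most $F(u_i)-Y+\rho$ for the largest $u_i$, and at least $F(u_i)-Y-\rho$ for the smallest. Thus $\max u_i$ decreases wherever $F-Y\le-2\rho$, and $\min u_i$ increases wherever $F-Y\ge2\rho$. Both speeds are at least $c\rho/\epsilon\ge c\rho^{-3}$, enough to cover any bounded distance within the window.

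Suppose that a window in a left phase starts with $\max u_i\le u_-$. The extreme $u_i$ then move toward the interval of the left branch on which $|F-Y|\le2\rho$, and all $u_i$ end inside it. This interval has length $O(\sqrt\rho)$ and lies at least $c\sqrt\rho$ below $u_-$. Freezing anew moves $u_i$ and $u_-$ by only $O(\rho)$, so (14) follows by induction. Right phases are symmetric.

When $w=-8\rho$, the condition $|F-Y|\le2\rho$ holds only near the opposite root. The same argument brings all $u_i$ there within time $\rho^2$, which starts the induction for the next phase. It also keeps $X>-1.2$ during upward jumps and $X<1.2$ during downward ones. Hence exactly one pulse is counted per cycle, during the upward jump.

We can now derive the effective equations. Since $\langle\eta_i\rangle=0$, the term linear in $\eta_i$ may be removed from $F$. Implicit differentiation then gives
$$\frac{\partial Y_-}{\partial\eta_i}=\frac{2\eta_i/K^2+O(D^2\ell^2)}N,\qquad\frac{\partial^2Y_-}{\partial\eta_i\partial\eta_j}=\delta_{ij}\frac{2/K^2+O(D\ell)}N+O\Big(\frac{D^2\ell^2}{N^2}\Big),$$
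and likewise for $-Y_+$. The noises $D(dW_i-\langle dW_j\rangle)$ of the $\eta_i$ are orthogonal to the noise of $Y$. Therefore $w$ always has bounded drift and variance rate $\sigma^2(1+O(D^2\ell^2))$. By the reflection principle, a jump fails with probability at most $C\sqrt\rho/\sigma\le CD\sqrt\ell/n$. The probability of a failure among the $O(n+\ell)$ jumps tends to zero.

Within a phase, $x_i-X=-\eta_i/k+O(D^2\ell^2)$ by (12) and (14). Itô's formula shows that $v$, $K^2Y_-$ and $-K^2Y_+$ all have drift
$$D^2-2v/k(u)+O(D^3\ell^3+\sigma^2)\tag{15}$$
and variance rate $O(\sigma^2D^2\ell^2)$.

Define $r\ge0$ by $r^2+r^3/3=w$. Let $\zeta$ solve (4) with $u^2$ replaced by $(1+r)^2$, starting from $-K$ and held constant during jumps. Jumps last at most $2\rho$, and there are boundedly many per unit time because $Y$ must travel between $Y_-$ and $Y_+$. Variation of constants in (15) therefore gives
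$$v=\tfrac12D^2(K+\zeta)+O(D^3\ell^3+D\sigma\ell^2)=\tfrac12D^2(K+\zeta)+O(s\kappa).\tag{16}$$

Expand $F$ about the relevant fold, with $\tilde r=|u-u_\pm|$. This gives $w+4\rho=\tilde r^2[1+\tilde r/3+v\,g(\tilde r)+O(D^3\ell^3)]$ for a smooth function $g$. Taking square roots and inverting, $\tilde r=r+v\,r_1(r)+O(D^3\ell^3)$, with $r_1$ smooth and $r_1(0)=0$. Since $Y$ has drift $X+a$, Eqs. (12)–(16) yield
$$\begin{aligned}dw&=[-r+D^2b_-(r,\zeta)+O(s\kappa)]\,dt+\sigma\,dB&&\text{(left)},\\ dw&=[-2-r+D^2b_+(r,\zeta)+O(s\kappa)]\,dt+\sigma\,dB&&\text{(right)}.\end{aligned}\tag{17}$$
Here $b_\pm$ are smooth and independent of $D$ and $N$, and $B$ is a martingale with variance rate $1+O(D^2\ell^2)$. Setting $r=0$ and $v=D^2(K+\zeta)/2$, we find
$$D^2b_-(0,\zeta)=a-1+\frac{(K-4)v}{2K^3}-\frac{D^2-2v/K}{K^2}=\delta(\zeta).$$

The leading drift in (17) is nonincreasing in $w$. Over bounded times, $w$ therefore stays within $CD\ell$ of its value along the pulse (3). We call the part of the left phase after $w$ first reaches $\kappa^2$ the *wait*. During the wait $w\le2\kappa^2$, because above $\kappa^2$ the drift is at most $-\kappa/2$, while the noise oscillates by $O(D\ell)\ll\kappa^2$ per unit time. In particular $w\le3/2$ always, which justifies the assumption $|y_i|\le1$ and keeps $\zeta$ bounded.

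Let $\tau_j$ be the length of the $j$th wait and $\zeta_j$ the value of $\zeta$ at its end. During a wait $\dot\zeta=-2\zeta/K+O(\kappa)$. Hence
$$T_j=3+\tau_j+O(\kappa),\qquad\zeta_j=A_je^{-2\tau_j/K}+O(\kappa),\qquad A_j:=q\zeta_{j-1}+p.\tag{18}$$
Since $A_{j+1}\ge q\min(A_j,0)+p-C\kappa$, all $A_j$ are positive after a bounded number of cycles.

The next task is to estimate the waits. We condition on the past at the start of a wait and count $t$ from there. Use $\omega=w/s^2$ and the scaled time $t/s$. By (17), the drift of $\omega$ divided by its variance rate lies between the two values
$$\beta_t-\sqrt\omega\pm\kappa\ell\,(1+\sqrt\omega),\qquad\beta_t=\delta(A_je^{-2t/K})/s=O(\ell^{1/3}).\tag{19}$$

The function $M(\omega)=\int_0^\omega m$ solves $\frac12M''+(\beta-\sqrt\omega)M'=-1$. The potential $U$ is convex, with $U'(0)=-\beta$, $U(\beta^2)=-\beta^3/3$ and $U''(\beta^2)=1/(2\beta)$. Laplace's method gives the Kramers rate
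$$\frac1{sM(\beta^2)}\sim\Gamma(\beta):=\frac1s\sqrt{\frac\beta{2\pi}}\;e^{-2\beta^3/3}\qquad(\beta\to\infty).$$
For $\beta\ge1$ we also have $m\le2e^{2U}\int_0^\infty e^{-2U}$ everywhere, $m\le C\sqrt\beta$ for $\omega\ge\beta^2$, and $m\le2/\sqrt\omega$ for $\omega\ge4\beta^2$. On the range $\omega\le2\kappa^2/s^2$ it follows that
$$sM\le C(1/\Gamma+\kappa),\qquad\frac{M(\omega)}{M(\beta^2)}=1+O(e^{-c'\beta^3}+\kappa\Gamma)\quad\text{if }\omega\ge c\beta^2.\tag{20}$$

Let $M^\pm$ be the same function built from the upper and lower drifts in (19), with constant $\beta$. For $M^-$ we also cut the integral defining $m$ at $4\beta^2$ and set $m=0$ beyond. The change in $U$ on $[0,4\beta^2]$ is $O(\kappa\ell^2)=o(1)$, so these estimates persist, and for $M^-$ the term $\kappa\Gamma$ is absent. Both functions are nondecreasing. Consequently $M^+(\omega)$ has drift at most $-1+o(1)$ while $\beta_t\le\beta$, and $M^-(\omega)$ has drift at least $-1-o(1)$ while $\beta_t\ge\beta$.

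Optional stopping for $M^+$ bounds the mean remaining wait from any stopping time. Iterating Markov's inequality shows that, if $\beta\ge1$ and $\beta_t\le\beta$ for $t\ge t_0$,
$$S(t_0+t)\le C\exp\Big(-\frac{ct}{1/\Gamma(\beta)+\kappa}\Big),\qquad S(t):=\Pr(\tau_j>t).\tag{21}$$
Outside a negligible event all waits are thus shorter than $e^{C\ell}$, so the record ends before $H$.

A finer estimate holds when $A_j>0$ and $\bar\beta:=\delta(0)/s\to\infty$. Then $\bar\beta\le\beta_t\le C\bar\beta$. Consider $\Psi=\cosh[\bar\beta(\bar\beta^2-\omega)_+/4]$, which starts at $1$. By (19), its drift is at most $-\Psi$ for $\omega\le\bar\beta^2/4$, and at most $-\Psi+C\bar\beta^2e^{3\bar\beta^3/16}$ everywhere. Since $\Psi\ge\frac12e^{7\bar\beta^3/32}$ for $\omega\le\bar\beta^2/8$, we obtain
$$\Pr(\tau_j>t,\ \omega\le\bar\beta^2/8\text{ at time }t)\le Ce^{-c\bar\beta^3}.$$
With (20), this shows that the mean of $M^\pm(\omega)/M^\pm(\beta^2)$, stopped at $\tau_j$, equals $S(t)$ up to the errors in (20). If $\beta_t$ ranges over $[\beta',\beta'']$ on the interval $[t_1,t_2]$, Itô's formula now gives
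$$S(t_1)-S(t_2)\le(1+o(1))\,\Gamma(\beta')\int_{t_1}^{t_2}S\,dt+Ce^{-c\bar\beta^3},\tag{22}$$
$$S(t_1)-S(t_2)\ge(1-o(1))\,\Gamma(\beta'')\int_{t_1}^{t_2}S\,dt-Ce^{-c\bar\beta^3}-C\kappa\Gamma(\beta'').\tag{23}$$

We are ready to prove **(i)**. Here $D^2\le Cs$ and $\beta_t$ is bounded. We may assume that $\beta=\delta(z_1)/s$ converges, possibly to zero. Put $\gamma=\kappa\ell^2=D^{1/20}$. By (21), $\tau_j\le C\gamma$ outside a negligible event. Then (18) gives $T_j=3+O(\gamma)$ and $\zeta_j=z_1+O(\gamma)$ on the record. In each phase, $\zeta$ is therefore within $O(\gamma)$ of the periodic solution of (3)–(4), which is a smooth function of $r$. In scaled variables, (17) becomes
$$d\omega=[-f(\omega)+O(\gamma)]\,dt+dB,$$
where $f$ is deterministic and uniformly Lipschitz in $\sqrt\omega$. In a left phase, $c\sqrt\omega-C\le f\le C(1+\sqrt\omega)$ and $f-(\sqrt\omega-\beta)\to0$ locally uniformly. We extend $f$ beyond $w=3/2$ keeping these properties.

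For $\psi\ge0$, define $I_\psi$ by $I_\psi(0)=0$ and
$$I_\psi'(\omega)=2\int_\omega^\infty\psi(y)\exp\Big(-2\int_\omega^yf\Big)dy,$$
so that $\frac12I_\psi''-fI_\psi'=-\psi$. Let $\chi=1/(1+\sqrt\omega)$. If $\psi\le C\chi^l$, then $I_\psi'\le C\chi^{l+1}$ and $|I_\psi''|\le C\chi^l$. Itô's formula, applied from any stopping time to the end of the phase, gives
$$\mathbb E\int\psi\,dt=I_\psi(\omega_{\rm start})+O(\gamma)\,\mathbb E\int\chi^l\,dt.\tag{24}$$
In particular $\mathbb E\int\chi\,dt\le CL$ and $\mathbb E\int\chi^2dt\le C$. Because these bounds hold from every stopping time, the two integrals have exponential tails on the scales $L$ and $1$.

For $\psi=1$ there is a better bound,
$$I_1''(\omega)=-4\int_0^\infty[f(\omega+y)-f(\omega)]\exp\Big(-2\int_\omega^{\omega+y}f\Big)dy=O(\chi^{3/2}).$$
The scaled duration of the left phase is therefore
$$I_1(\omega_{\rm start})+Z_j+O(\gamma)\int\chi\,dt,\qquad Z_j=\int I_1'\,dB .$$
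The last term tends to zero in mean square, since $\gamma L\to0$. By (13) and (16), the phase starts at a deterministic value of $w$ near $4/3$, up to $O(s\gamma)$. There $I_1'=O(s)$, so the first term is a constant up to $O(\gamma)$.

The $Z_j$ are martingale differences, with bounded fourth moments by the Burkholder inequality. By (24) with $\psi=(I_1')^2$ and dominated convergence, their conditional variances are $V(\beta)+o(1)$.

In a right phase $f$ is of order $1/s$, so $I_1'=O(s)$ and $I_1''=O(s^{3/2})$. The scaled duration is $O(1/s)$. The same formula shows that it is a constant up to $O(\gamma)$ and a martingale term of variance $O(s)$. Jumps last $O(\rho)=o(s)$. Altogether, $T_j={\rm const}+s(Z_j+o(1))$ in mean square. Chebyshev's inequality for martingale differences shows that the sample variance is $s^2(V(\beta)+o(1))$. Since $s=\delta(z_1)/\beta$ and the mean tends to $3$, this proves (i).

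To prove **(ii)**, note that $\bar\beta\to\infty$ and put $\bar\Gamma=\Gamma(\bar\beta)$. Then
$$1/\bar\Gamma=\sqrt{2\pi}\,\delta(0)\,\bar\beta^{-3/2}e^{2\bar\beta^3/3}\gg D^2 .$$
By (22), $\tau_j$ lies in any given interval of length $1/(4\bar\Gamma)$ with conditional probability at most $1/3$. At the start of the wait, $T_{j-1}$ is known and $T_j-\tau_j$ is known up to $O(\rho)$. So $|T_j-T_{j-1}|\ge1/(10\bar\Gamma)$ with conditional probability at least $2/3$. The sample variance is at least $\frac1{4n}\sum(T_j-T_{j-1})^2$, and hence at least $c/\bar\Gamma^2$ with probability tending to one.

For $t\ge KL$ we have $\Gamma(\beta_t)\sim\bar\Gamma$, so (21) bounds the mean interval by $C(L+1/\bar\Gamma)$. If $1/\bar\Gamma\ge D$, then $R$ is at least of order $D/L\gg D^2$. If $1/\bar\Gamma<D$, then $2\bar\beta^3/3\le L(1+o(1))$, so $\Gamma(1.1\bar\beta)\ge1$. As $\beta_t\le1.1\bar\beta$ after a bounded time, the mean interval is bounded, and $R$ is at least of order $1/\bar\Gamma\gg D^2$. This proves (ii).

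Finally we prove **(iii)**. Now $e^{-c\bar\beta^3}\le D^{c'}$, and for finite $\lambda$
$$\Gamma\big(\delta(\zeta)/s\big)=D^{\,2[(\mu+\zeta)/(\mu+z)]^3-2+o(1)}.\tag{25}$$

Suppose $z>z_1$. By (18), $A_j\le z_1+o(1)$ on the record. Then (21) and (25) give $\tau_j=O(D^c)$ in mean square, so $LR\to0$.

Suppose $z<0$, which includes $\lambda=\infty$. Then $\bar\Gamma\le D^c$, and (22) gives $S(KL)\to1$. Equations (22) and (23) next give $S(t)=1-\bar\Gamma\int_0^tS+o(1)$ for bounded $\bar\Gamma t$. Thus $\bar\Gamma T_j$ is asymptotically exponential given the past, and its moments converge by (21). The martingale law of large numbers gives $R\to1$.

It remains to treat $0<z<z_1$. Put
$$\Delta=\frac{K(\mu+z)}{12Lz},\qquad c_0=\tfrac12(1-q)(z_1-z).$$
Define $z_D>0$ by $\Gamma(\delta(z_D)/s)=1/\Delta$. By (25), $z_D\to z$. The curve $\hat\zeta=A_je^{-2t/K}$ passes $z_D$ at time $t_j=\frac K2\ln(A_j/z_D)$. Call cycle $j$ *regular* if $A_j\ge z+c_0$.

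In a regular cycle $c\le t_j\le C$, and
$$\frac d{dt}\ln\Gamma(\beta_t)=\Big(2\beta_t^3-\frac12\Big)\frac{2\hat\zeta}{K(\mu+\hat\zeta)} .$$
At $t_j$ we have $\beta_t^3\sim3L$. This derivative is thus $(1+o(1))/\Delta$ within $O(\Delta)$ of $t_j$, and it is larger at earlier times. Hence $\int_0^{t_j+x\Delta}\Gamma\,dt\to e^x$ for fixed $x$, and the integral is at most $Ce^{x/2}$ for $x\le0$.

Divide $[0,t_j+x\Delta]$ into $O(L^2)$ blocks of length at most $L^{-2}$. On each block $\Gamma$ varies by a factor $1+O(1/L)$, and $\Gamma=O(L)$. Summing (22) and (23) over the blocks gives
$$1-S(t)=(1+o(1))\int_0^t\Gamma S\,dt'+O(D^c).$$
By Gronwall's inequality, $G_j=(\tau_j-t_j)/\Delta$ satisfies
$$\Pr(G_j>x\mid\text{past})\to\exp(-e^x),\tag{26}$$
uniformly over regular cycles. This is a Gumbel law with variance $\pi^2/6$. The upper tail of $G_j$ is exponential by (21). The lower tail is at most $Ce^{x/2}+O(D^c)$, and $G_j\ge-CL$. All conditional moments therefore converge.

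Irregular cycles are rare. For fixed $c_1>0$, (21) shows that $\tau_j\le\max(t_j,0)+c_1$ except with conditional probability $O(D^c)$. When this bound holds and $c_1$ is small, (18) gives
$$A_{j+1}\ge q\min(A_j,z)+p-Cc_1-o(1)\ge\min(A_j,z)+c_0 .$$
A bounded number of such steps in succession leads to a regular cycle. Each recorded cycle is thus irregular with probability $O(D^c)$. The $T_j$ have bounded fourth moments by (21). By the Cauchy–Schwarz inequality, the indices for which $j$ or $j-1$ is irregular contribute $o(\Delta^2)$ to the sample second moments.

When both cycles are regular, (18) gives $\zeta_{j-1}=z_De^{-2\Delta G_{j-1}/K}+O(\kappa)$. Consequently, in mean square,
$$\begin{aligned}T_j&=3+\frac K2\ln\Big(qe^{-2\Delta G_{j-1}/K}+\frac p{z_D}\Big)+\Delta G_j+O(\kappa)\\&=T(z_D)+\Delta\,(G_j-\theta G_{j-1})+o(\Delta).\end{aligned}$$
Apply the martingale law of large numbers to the conditionally centered $G_j$, their squares and their consecutive products. The sample variance is asymptotic to $\frac{\pi^2}6\Delta^2(1+\theta^2)$, the covariance of consecutive intervals to $-\frac{\pi^2}6\Delta^2\theta$, and the mean to $T(z)$. This gives $LR\to J(z)$ and completes the proof.

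In summary, we have proved system size coherence resonance for the ensemble (1), determined its optimal size (8), and found a second resonance (10) under condition (9). A two-variable FitzHugh–Nagumo equation in the relaxation limit restarts from the same point after each pulse, so its intervals are independent. The negative correlation in (iii) therefore shows that no choice of effective threshold or noise in such an equation reproduces the second resonance. The results are asymptotic and concern the jitter, not the correlation time. The bound on $\epsilon$ in (5) has not been optimized and does not reach the values $D=0.7$, $\epsilon=0.01$ simulated in [5]. The two resonant sizes differ only by a factor of order $\ln(1/D)$, so the serial correlation may be the more practical signature of the second one.
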